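# A short proof of the isogeny property for integral canonical models of Shimura varieties of Hodge type

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof that the special fibre of an integral canonical model of Hodge type is stable under $p$-isogenies that respect the crystalline tensors. The proof works for every prime and needs no compactness. It avoids the connected components of affine Deligne–Lusztig varieties and of $p$-adic period domains. We deduce parts (a) to (f) of Vasiu's Basic Theorem. Its parts (g) and (h), which translate these results into the language of groupoids, are not reproved.

## 1. Introduction

Fix a prime $p$ and an algebraic closure $\mathbb F$ of $\mathbb F_p$. An $\mathbb F$-valued point of an integral canonical model of Hodge type gives an abelian variety with crystalline tensors. Vasiu's paper [Va3] turns on two questions about such a point:

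**(a)** does an isogeny that respects the tensors lead to another point of the model?

**(b)** are the tensors classes of algebraic cycles?

Our main purpose is a short answer to the first question. The results of [Va3] on the second follow from it.

**1.1. Integral canonical models.** Let $(G,X)$ be a Shimura pair embedded in the Siegel pair of a symplectic space $(V,\psi)$. Let $V_{\mathbb Z}$ be a self-dual lattice such that:

**(∗)** *the closure of $G$ in $\mathrm{GL}(V_{\mathbb Z}\otimes\mathbb Z_{(p)})$, still denoted $G$, is reductive.*

Let $v\mid p$ be a prime of the reflex field, and embed its residue field $k(v)$ in $\mathbb F$. Let $\mathcal M$ be the Siegel moduli scheme over $O_{(v)}$ with all level structures prime to $p$. Let $\mathcal N^{\rm cl}\subset\mathcal M$ be the closure of the Shimura variety of level $G(\mathbb Z_p)$. Its normalization $\mathcal N$ is the integral canonical model ([Ki1], [KM]). Let $\Lambda$ be the dual of $V_{\mathbb Z}\otimes\mathbb Z_{(p)}$, and choose tensors $s_\alpha$ on $\Lambda$ whose stabilizer is $G$.

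For an algebraically closed field $k\supset\mathbb F$, put $W=W(k)$, $L=W[1/p]$ and $K=G(W)$, and let $\sigma$ be the Frobenius. A point $y\in\mathcal N(k)$ gives an abelian variety $A_y$ and crystalline tensors on its contravariant Dieudonné module $M_y$. A *frame* of $y$ is an isomorphism $\Lambda_W\cong M_y$ that matches the tensors. Frames exist. In a frame, Frobenius becomes $b\sigma$ with
$$b\in\mathcal C:=K\mu(p)K,$$
where $\mu$ is a fixed cocharacter with weights $0$ and $1$ on $\Lambda$. The Hodge filtration has type $\sigma^{-1}\mu$.

**1.2. Isogeny sets.** For any $b\in G(L)$ put
$$\mathfrak X(b)=\{gK\in G(L)/K:\ g^{-1}b\sigma(g)\in\mathcal C\}.$$
Suppose $y$ is framed with Frobenius $b$, and $gK\in\mathfrak X(b)$. Then $g\Lambda_W$ is the Dieudonné module of an abelian variety $p$-isogenous to $A_y$. Rescaling the polarization by a power of $p$ gives a point $y(g)\in\mathcal M(k)$.

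**1.2.1. Definition.** The *isogeny property* holds for $y$ if every $y(g)$ lifts to a point of $\mathcal N$ whose crystalline tensors are those of $y$. The $G(\mathbb A_f^{(p)})$-translates of these lifts form the *isogeny set* $o(y)$.

**1.2.2. Definitions.** Let $y\in\mathcal N(\mathbb F)$. A *$G$-isogeny* is a quasi-isogeny that preserves the crystalline tensors and all $l$-adic tensors, $l\ne p$. Let $I_y$ be the Zariski closure, over $\mathbb Q$, of the group of $G$-isogenies from $A_y$ to itself.

- The *endomorphism property* says that $I_y$ is reductive and that $\mathrm{Lie}(I_y)\otimes\mathbb Q_p$ consists of all elements of $\mathrm{End}(A_y)\otimes\mathbb Q_p$ whose crystalline realization lies in $\mathrm{Lie}(G_L)$.
- The *CM lift property* says that some point of $o(y)$ lifts to a special point. It is *unramified* if the lift can be taken over $W(\mathbb F)$.
- The point $y$ is *basic* if all slopes of $b\sigma$ on $\mathrm{Lie}(G_L)$ vanish.

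**1.3. Basic Theorem.** *The isogeny property holds for every point of $\mathcal N(k)$.*

**1.4. Main Corollary A.** *In the setting of 1.1:*

**(a)** *The endomorphism and CM lift properties hold for every $y\in\mathcal N(\mathbb F)$.*

**(b)** *We have $\mathcal N=\mathcal N^{\rm cl}$. Moreover $o(y)=I_y(\mathbb Q)\backslash[\mathfrak X(b)\times G(\mathbb A_f^{(p)})]$, compatibly with Frobenius and with $G(\mathbb A_f^{(p)})$.*

**(c)** *The basic points form one isogeny set, and they have the unramified CM lift property.*

**1.5. Main Corollary B.** *Let $(G_0,X_0)$ be a simple adjoint Shimura pair of type $A_n$, $B_n$, $C_n$ or $D_n^{\mathbb R}$, unramified at $p$. There is a pair $(G,X)$, embedded in a Siegel pair, such that for every $v\mid p$:*

**(a)** *Its adjoint pair is $(G_0,X_0)$, and $G^{\rm der}$ is simply connected.*

**(b)** *Some self-dual lattice satisfies* (∗)*, and frames can be chosen to respect the polarization forms exactly.*

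**(c)** *In types $B_n$, $C_n$, $D_n^{\mathbb R}$, the abelian varieties at basic points are supersingular, and so satisfy the Tate conjecture.*

**(d)** *At every basic point, the crystalline realization of each $G$-invariant tensor in the tensor algebra of $\mathrm{End}(V)$ is the class of an algebraic cycle with rational coefficients. In type $A_n$ with $n\ge2$, the embedding is of PEL type and this holds at all points of $\mathcal N(\mathbb F)$.*

These statements contain parts (a) to (f) of [Va3, Thm. 1.5], without its compactness hypotheses or its technical condition in type $A_n$. Parts (g) and (h) of that theorem assert forms of the Langlands–Rapoport conjecture. They are obtained there from the preceding parts by appeal to work of Zink and Milne, and their exact formulation is left to those references. We prove the geometric hypotheses of (g), but **we do not prove the passage to groupoids in (g) and (h)**.

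**1.6. On earlier work.** Vasiu treats basic points first, using algebraic cycles and a case analysis, and then specializes to the basic locus by compactness. Kisin proved Theorem 1.3 for $p>2$ in [Ki2, Prop. 1.4.4]; see [KM] for $p=2$. His proof rests on the computation of the connected components of $\mathfrak X(b)$ in [CKV]. Gleason, Lim and Xu [GLX] obtain those components, also at parahoric level, from the connectedness of $p$-adic period domains [GL]. An approach of Lee and Madapusi is announced in [MY]; we have not seen it.

We compute no connected components. The main step is Lemma 4.3, which uses the Bruhat decomposition to join any isogeny to one with diagonal Frobenius. As a result, either the isogeny deforms into a more generic Newton stratum, or its Frobenius was diagonalizable to begin with.

Several ingredients are borrowed:

- Reducing Hecke translates from characteristic zero, and specializing along curves, occur in [Ki2] and [Va3].
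- The passage to a Levi subgroup and the root elements of Lemma 4.2 have counterparts in [CKV], where they produce curves.
- The relative positions in Lemma 4.3 are those used in [XZ] to describe correspondences of shtukas.
- Subsections 6.1 and 6.2 follow [Ki2, Sect. 2], and the closed embedding argument is Xu's [Xu]. Corollary A (c) is also known; compare [XZ].

Algebraicity of specialized Hodge classes in general has been announced in [Op], by much deeper methods. We do not use it.

**1.7. On contents.** Section 2 lists the standard facts we use. Section 3 gives two ways to show that an isogeny preserves $\mathcal N$: lifting it, and specializing. Section 4 is group theory. Section 5 proves the Basic Theorem, and Section 6 the corollaries.

## 2. Preliminaries

**2.1. Notations and conventions.** Fix a maximal torus and a Borel subgroup $T\subset B$ of $G_{\mathbb Z_p}$, and root homomorphisms $u_\alpha$ over $W(\mathbb F)$. Write $p^\eta=\eta(p)$. We take $\mu\in X_*(T)$ and let $\Sigma$ be its Weyl orbit. Elements of $\Sigma$ are *minuscule*: they pair with every root to $0$ or $\pm1$.

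By a *Levi subgroup* we mean the centralizer $H$ of a $\sigma$-invariant $\chi\in X_*(T)$. We put $K_H=H(W)$. On $W[t]$ and $W[[t]]$ we set $\sigma(t)=t^p$. A module with tensors is *standard* if it is isomorphic to a scalar extension of $(\Lambda,(s_\alpha))$.

**2.2. On reductive groups.** Besides the Cartan and Iwasawa decompositions, we use the following for a Levi subgroup $H$.

**(a)** For minuscule $\mu'$, the set $K_Hp^{\mu'}K_H/K_H$ is the set of $k$-points of a flag variety. Let $U$ be the unipotent radical of any Borel subgroup of $H$ containing $T$. By the Bruhat decomposition, each point is $up^{\mu''}K_H$ with $u\in U(W)$ and $\mu''$ Weyl conjugate to $\mu'$.

**(b)** The group $K_\eta:=K_H\cap p^\eta K_Hp^{-\eta}$ is generated by $T(W)$ and the $u_\alpha(c)$, where $\alpha$ is a root of $H$ and $c\in W\cap p^{\langle\alpha,\eta\rangle}W$ ([Ti, 3.1]).

**(c)** An element of $H(L)$ is *basic in $H$* if its slopes on $\mathrm{Lie}(H_L)$ vanish. Each element of $G(L)$ is $\sigma$-conjugate to a basic element of some Levi subgroup. Two basic elements of $H(L)$ in the same $K_H$-double coset are $\sigma$-conjugate ([Ko, Sects. 5, 6]).

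**(d)** In a family of $F$-crystals the Newton polygon can only rise under specialization, and its end points stay fixed ([Ka, Thm. 2.3.1]).

**2.3. On deformation theory.** The following facts belong to the construction of $\mathcal N$.

**(a)** The morphism $\mathcal N\to\mathcal M$ is finite and unramified, and it is a closed embedding in characteristic zero. The crystalline tensors are Frobenius-invariant sections of the tensor crystal over $\mathcal N$. For any lift of a point, they correspond under the comparison isomorphisms to the Hodge cycles of the lift ([Ki1], [KM], [Va2]).

**(b)** (Faltings; [Fa, Sect. 7], [Va2, Sect. 3].) Let $y\in\mathcal N(k)$ be framed with Frobenius $b$, and let $x\in G(W[[t]])$ satisfy $x(0)=1$. Then $y$ deforms to a point of $\mathcal N(k[[t]])$ whose Dieudonné module with tensors is $(\Lambda\otimes W[[t]],\,xb\sigma,\,(s_\alpha))$.

**(c)** Every lift to $W$ of the Hodge filtration of $y$ that is split by a cocharacter of $G$ comes from a lift of $y$ to $\mathcal N(W)$ ([Va2, Lem. 3.5.2]). For $p>2$ this is Grothendieck–Messing theory. For $p=2$, Taylor's formula shows that the map from lifts to filtrations reduces to an étale additive endomorphism of a vector group over $k$, so it is still surjective.

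**(d)** ([KM, Thms. 1.5, 1.12 and Rm. 1.6], with Lang's theorem.) Here $k$ may also be finite. Let $O$ be a finite totally ramified extension of $W$, with Eisenstein polynomial $e(t)$. For a $p$-divisible group $D$ over $O$, let $H^1(D)$ be its dual Tate module. Such groups are classified by either of the following:

- the Galois lattices $H^1(D)$ in crystalline representations with filtration in degrees $0,1$;
- finite free $W[[t]]$-modules $\mathfrak M$ with a map $\sigma^*\mathfrak M\to\mathfrak M$ whose cokernel is killed by $e(t)$.

The special fibre has Dieudonné module $\sigma^*\mathfrak M/t\sigma^*\mathfrak M$. Galois-invariant tensors on $H^1(D)$ correspond to Frobenius-invariant tensors on $\mathfrak M$, compatibly with the crystalline comparison. The module $H^1(D)$ is standard if and only if $\mathfrak M$ is. In that case a cocharacter of $G$ splits the Hodge filtration.

**(e)** ([KM, Prop. 2.4 and Sect. 3]; used only in Section 6.) Let $y\in\mathcal N(\mathbb F)$. Let $D$ be a deformation of $A_y[p^\infty]$ defined over the integers of a finite extension of $\mathbb Q_p$. If the tensors of $y$ correspond to tensors that make $H^1(D)$ standard, then $D$ comes from a lift of $y$ in $\mathcal N$.

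## 3. Good isogenies

**3.1. Definition.** Let $b\in\mathcal C$ and $gK\in\mathfrak X(b)$. The pair $(b,g)$ is *good* if the following holds for every algebraically closed $k'\supset k$ and every framed $y\in\mathcal N(k')$ with Frobenius $b$: the point $y(g)$ lifts to $\mathcal N(k')$ with the same crystalline tensors.

The lift is framed by $g$ and has Frobenius $b'=g^{-1}b\sigma(g)$. So if $(b,g)$ and $(b',g')$ are good, then $(b,gg')$ is good. Pairs with $g\in K$ are good.

For any $b\in G(L)$ and $g_1K,g_2K\in\mathfrak X(b)$, write $g_1K\sim g_2K$ if
$$(g_i^{-1}b\sigma(g_i),\ g_i^{-1}g_j)\ \text{ is good for }(i,j)=(1,2)\text{ and }(2,1).$$
This is an equivalence relation, compatible with $\sigma$-conjugation of $b$. We shall prove that it has at most one class.

**3.2. Lemma (lifting).** *Let $\mu'\in\Sigma$, let $\chi\in X_*(T)$ be $\sigma$-invariant, and suppose that $\beta$ and $p^{-\chi}\beta p^\chi$ both lie in $K$. Then $K\sim p^\chi K$ in $\mathfrak X(\beta p^{\mu'})$.*

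*Proof:* The hypotheses are symmetric under $(\beta,\chi)\mapsto(p^{-\chi}\beta p^\chi,-\chi)$. So it suffices to show that $(\beta p^{\mu'},p^\chi)$ is good. Enlarging $k$, let $y\in\mathcal N(k)$ be framed with Frobenius $\beta p^{\mu'}$. Put
$$a=\sigma^{-1}(\beta)\cdot(\sigma^{-1}\mu')(t+p),\qquad a'=p^{-\chi}ap^\chi .$$
By 2.3 (d), the modules $(\Lambda\otimes W[[t]],a\sigma)$ and $(\Lambda\otimes W[[t]],a'\sigma)$ define $p$-divisible groups $D$ and $D'$ over $W$. They lift the $p$-divisible groups of $y$ and $y(p^\chi)$. Since $\sigma\chi=\chi$, the element $p^\chi$ lifts the quasi-isogeny between these. Thus $H^1(D)$ and $H^1(D')$ are standard lattices in one Galois representation $\mathcal V$ with tensors.

By 2.3 (c), there is a lift $z\in\mathcal N(W)$ of $y$ with the Hodge filtration of $D$. The crystalline comparison identifies the rational $p$-adic cohomology $H^1$ of $A_z$ with $\mathcal V$, tensors included. The integral cohomology is a third standard lattice. Hence an element of $G(\mathbb Q_p)$ carries it to $H^1(D')$.

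The corresponding Hecke translate of the generic point of $z$ is a point of the Shimura variety. Its abelian variety is isogenous to $A_z$, so it has good reduction, with $p$-divisible group $D'$. The point therefore extends to $\mathcal M$, and by finiteness to $\mathcal N$. Its reduction lifts $y(p^\chi)$ and has the required tensors by 2.3 (a). ∎

For $b(t)\in G(L[t])$ and $\tau$ in an algebraically closed extension of $k$, let $b_\tau$ be the value of $b(t)$ at the Teichmüller lift of $\tau$.

**3.3. Lemma (specialization).** *Let $g\in G(L)$. Suppose that $b(t)$ and $g^{-1}b(t)\sigma(g)$ both lie in $G(W[t])\,p^\mu\,G(W[t])$. If $(b_\tau,g)$ is good for $\tau$ transcendental over $k$, then $(b_0,g)$ is good.*

*Proof:* Enlarging $k$, let $y\in\mathcal N(k)$ be framed with Frobenius $b_0$. After substituting $t^p$ for $t$, we can write $b(t)=x_1p^\mu\sigma(x_2)$ with $x_i\in G(W[t])$. For $h=x_2^{-1}x_2(0)$ we have $h^{-1}b(t)\sigma(h)=xb_0$, where $x\in G(W[t])$ and $x(0)=1$. So 2.3 (b) gives a deformation $z\in\mathcal N(k[[t]])$ of $y$ with Frobenius $b(t)\sigma$.

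Let $R$ be the integral closure of $k[[t]]$ in an algebraic closure $\Omega$ of $k((t))$. It is a perfect valuation ring with residue field $k$. Over $R$, Dieudonné modules classify $p$-divisible groups (Berthelot and Gabber; see [La, Sect. 6]). Hence $g\Lambda_{W(R)}$ defines a point $z(g)\in\mathcal M(R)$ that specializes to $y(g)$.

By hypothesis, the generic point of $z(g)$ lifts to $\mathcal N(\Omega)$ with tensors $s_\alpha$. As $\mathcal N\to\mathcal M$ is finite, the lift extends to $R$. Its tensors are still the $s_\alpha$, because $W(R)\subset W(\Omega)$. Its closed point is the required lift of $y(g)$. ∎

## 4. Three reduction steps

**4.1. Lemma (passage to a Levi subgroup).** *Let $H$ be the centralizer of a $\sigma$-invariant $\chi$, and let $U$ be the unipotent group with roots $\langle\alpha,\chi\rangle<0$. Let $b,m\in H(L)$ and $u\in U(L)$, with $umK\in\mathfrak X(b)$. Then $m^{-1}b\sigma(m)\in K_Hp^{\mu'}K_H$ for some $\mu'\in\Sigma$, and $umK\sim mK$.*

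*Proof:* Put $P=HU$ and $b_1=(um)^{-1}b\sigma(um)\in P(L)\cap\mathcal C$. By 2.2 (a) for $G$, we have $b_1=xp^{\mu'}x'$ with $x\in P(W)$, $\mu'\in\Sigma$ and $x'\in K\cap P(L)=P(W)$. Multiply $um$ on the right by $\sigma^{-1}(x')^{-1}$. This does not change $umK$ or $mK_H$, and it gives $b_1=\beta p^{\mu'}$ with $\beta\in P(W)$. Projection to $H$ proves the first claim.

For $n\ge0$ we have $p^{-n\chi}\beta p^{n\chi}\in P(W)$. So Lemma 3.2 gives $umK\sim ump^{n\chi}K$. Likewise $mK\sim mp^{n\chi}K$. For large $n$ the element $p^{-n\chi}(m^{-1}um)p^{n\chi}$ is integral, and the two right-hand sides coincide. ∎

**4.2. Lemma (diagonal Frobenius).** *If $b=p^{\mu_0}$ with $\mu_0\in\Sigma$, then all points of $\mathfrak X(b)$ are equivalent.*

*Proof:* Put $\mu_\eta=\mu_0+\sigma\eta-\eta$. Then $p^\eta K\in\mathfrak X(b)$ exactly when $\mu_\eta\in\Sigma$. Let $U^\pm$ be the unipotent radicals of $B$ and its opposite. Lemma 4.1, with $\mp\chi$ the sum of the positive coroots, gives:
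$$\text{every point of }\mathfrak X(b)\cap U^\pm(L)p^\eta K\text{ is equivalent to }p^\eta K.\tag{1}$$
By Lemma 3.2 with $\beta=1$, the class of $p^\eta K$ depends only on $\mu_\eta$. So $\sim$ descends to the finite set
$$\Sigma_0=\Sigma\cap\bigl(\mu_0+(\sigma-1)X_*(T)\bigr),$$
and we must show that $\Sigma_0$ is one class. For a root $\gamma$ write $\gamma_i=\sigma^i\gamma$. Call $(\gamma,n)$ a *segment* if $n\neq0$ and the $\gamma_i$, for $i$ from $0$ to $n$, are pairwise strongly orthogonal.

**Step 1.** *Let $\mu_1\in\Sigma_0$, and let $(\gamma,n)$ be a segment with $\langle\gamma_0,\mu_1\rangle=-1$ and $\langle\gamma_n,\mu_1\rangle=1$. Then $\mu_1\sim\mu_1+\gamma_0^\vee-\gamma_n^\vee$.*

Replacing $(\gamma,n)$ by $(-\gamma_n,-n)$ if necessary, assume $n>0$. An element of $\mu_1+\sum_{i=0}^n\mathbb Z\gamma_i^\vee$ is determined by its sequence of pairings with $\gamma_0,\dots,\gamma_n$. Our move exchanges the first and last terms of this sequence. It is a product of exchanges of neighbouring non-zero terms, and each non-trivial one is a move of the same kind for some $\pm\gamma_i$. So we may assume $\langle\gamma_i,\mu_1\rangle=0$ for $0<i<n$. After $\sigma$-conjugation we may also assume $b=p^{\mu_1}$.

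Put $u_i=\sigma^i(u_\gamma(1/p))$ and $g=u_0\cdots u_{n-1}$. The elements $u_0,\dots,u_n$ commute, and $u_i$ commutes with $b$ for $0<i<n$. Therefore
$$g^{-1}b\sigma(g)=u_0^{-1}bu_n=(bu_nb^{-1})\,b\,(b^{-1}u_0^{-1}b)\in KbK,$$
and $gK\in\mathfrak X(b)$. All $\gamma_i$ have the same sign, so (1) gives $gK\sim K$. On the other hand,
$$\begin{pmatrix}1&p^{-1}\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\p&1\end{pmatrix}\begin{pmatrix}p^{-1}&0\\0&p\end{pmatrix}\begin{pmatrix}p&1\\-1&0\end{pmatrix}.$$
Apply this in the commuting copies of $\mathrm{SL}_2$ attached to the $\gamma_i$. Then (1), for the other sign, gives $gK\sim p^\eta K$ with $\eta=-\sum_{i=0}^{n-1}\gamma_i^\vee$. As $\sigma\eta-\eta=\gamma_0^\vee-\gamma_n^\vee$, Step 1 follows.

**Step 2.** *Let $\mu_1\ne\mu_2$ lie in $\Sigma_0$, and put $\varepsilon=\mu_2-\mu_1$. There is a segment with $\langle\gamma_0,\varepsilon\rangle=2$ and $\langle\gamma_n,\varepsilon\rangle<0$.*

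Distinct Weyl conjugates lie in no common closed chamber. So some root $\gamma$ has $\langle\gamma,\mu_1\rangle=-1$ and $\langle\gamma,\mu_2\rangle=1$. Since $\varepsilon\in(\sigma-1)X_*(T)$, its pairings with the $\sigma$-orbit of $\gamma$ add up to zero, and one of them is negative. This suffices if the orbit is strongly orthogonal.

An orbit of a diagram automorphism fails to be strongly orthogonal only in the following case. The root $\gamma$ lies in a component of type $A_{2m}$ which has $d$ translates under $\sigma$; the automorphism $\sigma^d$ acts on it by $e_a\mapsto-e_{-a}$ for $|a|\le m$; and $\gamma=\pm(e_a-e_0)$.

On this component, $\varepsilon$ has coordinates $0,\pm1$ with sum zero. If four or more are non-zero, choose instead $\gamma=e_a-e_{a'}$ with $a,a'\ne0$ and $\langle\gamma,\varepsilon\rangle=2$. Its orbit is strongly orthogonal. Otherwise $\varepsilon=\gamma^\vee$ on this component, so $\langle\gamma_0+\gamma_d,\varepsilon\rangle=1$. A negative pairing then occurs for some $n$ with $0<|n|<d$, and the roots from $\gamma_0$ to $\gamma_n$ lie in distinct components.

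**Step 3.** For the segment of Step 2, either $\langle\gamma_n,\mu_1\rangle=1$ or $\langle\gamma_n,\mu_2\rangle=-1$. Replacing $(\mu_1,\mu_2,\gamma)$ by $(\mu_2,\mu_1,-\gamma)$ if necessary, assume the first. Step 1 gives $\mu_1\sim\mu_1':=\mu_1+\gamma_0^\vee-\gamma_n^\vee$. For an inner product invariant under $\sigma$ and the Weyl group,
$$(\mu_1'-\mu_1,\mu_2)=\tfrac12|\gamma^\vee|^2\bigl(1-\langle\gamma_n,\mu_2\rangle\bigr)>0 .$$
All elements of $\Sigma$ have the same length, so $\mu_1'$ is closer to $\mu_2$ than $\mu_1$ is. Induction on the distance ends the proof. ∎

**4.3. Lemma (the quadrilateral trick).** *Let $H$ be a Levi subgroup, and let $\nu\in X_*(T)$ be dominant for $H\cap B$. Suppose that $b$ and $b'=p^{-\nu}bp^{\sigma\nu}$ lie in $\bigcup_{\mu'\in\Sigma}K_Hp^{\mu'}K_H$. Then there are $\mu_1,\mu_2\in\Sigma$ and a family $b(t)$ with*
$$b(t)\in H(W[t])\,p^{\mu_1}H(W[t]),\qquad p^{-\nu}b(t)p^{\sigma\nu}\in H(W[t])\,p^{\mu_2}H(W[t]),$$
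*such that $b_0=b$ and $b_1\in T(W)p^{\mu_1}$.*

*Proof:* We work in $H$ and write $[\eta]=p^\eta K_H$. Consider three points $x,y,z$ of $H(L)/K_H$, and let $\lambda$ be the dominant relative position of $(x,z)$. We claim:

**(i)** if $(x,y)$ is in minuscule position, then $(x,y,z)=h([0],[\eta],[\lambda])$ for some $h\in H(L)$ and some $\eta$ with $\lambda-\eta$ dominant;

**(ii)** if $(y,z)$ is in minuscule position, the same holds with $\eta$ dominant instead.

For (i), move $(x,z)$ to $([0],[\lambda])$. The group $(U^-\cap H)(W)$ fixes both points, and by 2.2 (a) it moves $y$ to some $[\eta]$. Using the stabilizer of $\lambda$ in the Weyl group, arrange that $\langle\alpha,\eta\rangle\le0$ for all positive $\alpha$ orthogonal to $\lambda$. For the other positive roots, $\langle\alpha,\lambda\rangle\ge1\ge\langle\alpha,\eta\rangle$. This proves (i). For (ii), apply (i) to $(z,y,x)$ and the opposite Borel subgroup, and translate by $p^\lambda$.

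Now put $z=b[\sigma\nu]=p^\nu b'[0]$. The diagonal from $[0]$ to $z$ cuts the quadrilateral $[0],\,b[0],\,z,\,[\nu]$ into two triangles. Both $\nu$ and $\sigma\nu$ are dominant, and a Weyl orbit has only one dominant member. So (i) and (ii) give
$$([0],b[0],z)=h_1([0],[\mu_1],[\lambda]),\qquad([0],[\nu],z)=h_2([0],[\nu],[\lambda]),$$
where $\lambda=\mu_1+\sigma\nu=\nu+\mu_2$ with $\mu_1,\mu_2\in\Sigma$. Hence
$$b=x_1x_2\,p^{\mu_1}x_3,\qquad x_1=h_2\in K_\nu,\quad x_2=h_2^{-1}h_1\in K_\lambda,\quad x_3=p^{-\mu_1}h_1^{-1}b\in K_{\sigma\nu}.$$

Write each $x_i$ as a word in the generators of 2.2 (b), and replace every letter $u_\alpha(c)$ by $u_\alpha((1-t)c)$. This gives $x_i(t)\in H(W[t])$ with $x_i(0)=x_i$ and $x_i(1)\in T(W)$. Put $b(t)=x_1(t)x_2(t)p^{\mu_1}x_3(t)$. Then
$$p^{-\nu}b(t)p^{\sigma\nu}=\bigl(p^{-\nu}x_1(t)p^{\nu}\bigr)\,p^{\mu_2}\,\bigl(p^{-\lambda}x_2(t)p^{\lambda}\bigr)\bigl(p^{-\sigma\nu}x_3(t)p^{\sigma\nu}\bigr),$$
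and the three bracketed factors lie in $H(W[t])$. ∎

## 5. Proof of the Basic Theorem 1.3

Let $\delta(b)$ be the sum of the positive slopes of $b\sigma$ on $\mathrm{Lie}(G_L)$, counted with multiplicity. If $\mathfrak X(b)$ is non-empty, $\delta(b)$ is an integer between $0$ and $\dim G$. We show by descending induction on $\delta(b)$, for all $k$ at once, that any two points of $\mathfrak X(b)$ are equivalent.

By 2.2 (c), we may assume that $b$ is basic in a Levi subgroup $H$. Take an ordered pair of points of $\mathfrak X(b)$. By the Iwasawa decomposition and Lemma 4.1, we may assume that both are represented in $H(L)$. By the Cartan decomposition, after $\sigma$-conjugating $b$ in $H(L)$, they are $K$ and $p^\nu K$, with $b$ and $\nu$ as in Lemma 4.3. The ordered pair was arbitrary, so it suffices to show that $(b,p^\nu)$ is good. Let $b(t)$ and $\mu_1$ be given by Lemma 4.3.

**Case 1: $p^{\mu_1}$ is basic in $H$.** Since $b\in K_Hp^{\mu_1}K_H$ is basic too, it is $\sigma$-conjugate to $p^{\mu_1}$ by 2.2 (c). Lemma 4.2 applies.

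**Case 2: $p^{\mu_1}$ is not basic in $H$.** The element $b_1$ has the same slopes as $p^{\mu_1}$. On $\mathrm{Lie}(H)$ these add up to zero, so one is positive. Let $\tau$ be transcendental over $k$. By 2.2 (d), the sum of the positive slopes cannot grow under specialization. Specializing to $t=1$ shows that this sum is positive for $b_\tau$ on $\mathrm{Lie}(H)$, whereas it is zero for $b$. Specializing to $t=0$ shows that on $\mathrm{Lie}(G)/\mathrm{Lie}(H)$ it is at least as large for $b_\tau$ as for $b$.

Thus $\delta(b_\tau)>\delta(b)$. By induction $(b_\tau,p^\nu)$ is good, and by Lemma 3.3 so is $(b,p^\nu)$. ∎

## 6. Proofs of the main corollaries

From now on $k=\mathbb F$. Fix an embedding $\overline L\subset\mathbb C$ over the reflex field. For $y\in\mathcal N(\mathbb F)$, put $A=A_y$ and $I=I_y$. A $G$-isogeny preserves the polarization up to a positive scalar. So $I(\mathbb R)$ is compact modulo scalars, and $I$ is reductive.

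Choose a small level $K^p$, and a field $\mathbb F_q$ over which $y$ is defined at that level. Enlarge $q$ so that the Frobenius $\pi\in I(\mathbb Q)$ generates a Zariski dense subgroup of a torus. This torus is central in $I$. The Newton cocharacter $\nu_A$ is a fractional cocharacter of it, defined over $\mathbb Q_p$.

**6.1. Lemma (Tate's argument).** *Let $l\ne p$ split both $G$ and the torus of $\pi$. Then $I_{\mathbb Q_l}$ is the centralizer $C$ of $\pi$ in $G_{\mathbb Q_l}$.*

*Proof:* For $c\in C(\mathbb Q_l)$, the point $yc$ is defined over $\mathbb F_q$ at level $K^p$. There are finitely many such points. If $yc$ and $yc'$ agree at that level, then $c'\in I(\mathbb Q)cK^p$. Hence $I(\mathbb Q_l)\backslash C(\mathbb Q_l)$ is compact.

Every left $I$-invariant regular function on the split reductive group $C$ is therefore bounded on $C(\mathbb Q_l)$. So it is constant on a split maximal torus and on each root subgroup. As $I$ is reductive, these functions separate its cosets. Thus $I_{\mathbb Q_l}=C$. ∎

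In particular, a maximal torus $S\subset I$ becomes a maximal torus of $G$ in every realization. Call $\xi\in X_*(S)$ *suitable* if its crystalline realization is conjugate to $\sigma^{-1}\mu$ and its average under $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ is $\nu_A$.

**6.2. Proposition.** *Suitable cocharacters exist. For each suitable $\xi$, some point of $o(y)$ has a special lift $z$ to which $S$ lifts and whose Hodge filtration is given by $\xi$. The Betti realization $i:S\to G$ is conjugate, after extension of scalars, to every other realization of $S$.*

*Proof:* Let $S'$ be the maximal split subtorus of $S_{\mathbb Q_p}$, and let $\chi$ be a cocharacter of $S'$ with the same centralizer $H$ in $G_L$. Change the basis by $G(L)$ so that $\chi$ is dominant in $X_*(T)$. Since $\chi$ commutes with $b\sigma$, we get $\sigma\chi=\chi$ and $b\in H(L)$. By Lemma 4.1 we may assume $b\in K_Hp^{\mu'}K_H$ with $\mu'\in\Sigma$.

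Take $\xi\in X_*(S)$ conjugate in $H$ to $\sigma^{-1}\mu'$. Its average and $\nu_A$ both factor through $S'$, which is central in $H$. They have the same image in $H/H^{\rm der}$, so they are equal.

Now let $\xi$ be any suitable cocharacter. It defines a filtration on the isocrystal of $A/\mathbb F_q$, over a finite extension. The determinant of an $S$-stable sub-isocrystal is a $\mathbb Q_p$-rational character of $S$, so it pairs equally with $\xi$ and $\nu_A$. The Harder–Narasimhan filtration is $S$-stable, and hence the filtered isocrystal is weakly admissible. By [CF] it comes from a crystalline representation $\mathcal V$ with tensors.

The class of $\mathcal V$ in $H^1(\mathbb Q_p,G)\subset\pi_1(G)_{\rm Gal}$ is the difference of the classes of $\xi$ and $b$ ([RZ, Prop. 1.20], [Wi]). It vanishes because $b\in\mathcal C$. So $\mathcal V$ contains a standard lattice, which is Galois stable after a finite extension. By 2.3 (d), this lattice gives a $p$-divisible group whose special fibre has Dieudonné module $g\Lambda_W$ with $gK\in\mathfrak X(b)$. Theorem 1.3 and 2.3 (e) give the lift $z$.

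The group $S(\mathbb Q)$ preserves the filtration, so it lifts to $A_z$ up to isogeny. It fixes the Hodge cycles, because it fixes their $l$-adic components. Thus $i(S)$ is a maximal torus of $G$ that commutes with the Hodge structure, and $z$ is special. The comparison isomorphisms give the last claim. ∎

**6.3. Proof of Corollary A (a).** The CM lift property is Proposition 6.2. By its last claim, the centralizer of $\pi$ has the same dimension in all realizations of $G$. This dimension is $\dim I$ by Lemma 6.1. The space described in the endomorphism property contains $\mathrm{Lie}(I)\otimes\mathbb Q_p$. After extension to $L$ it embeds in the Lie algebra of the centralizer of $\pi$. So it equals $\mathrm{Lie}(I)\otimes\mathbb Q_p$. ∎

**6.4. Proof of Corollary A (b).** Let $y,y'\in\mathcal N(\mathbb F)$ have the same image in $\mathcal M$. They have the same $l$-adic tensors, so $I_y=I_{y'}$ by Lemma 6.1. Choose a maximal torus $S$ of this group, and $\xi$ suitable for $y$. By Proposition 6.2, the Betti realizations of $S$ attached to $y$ and $y'$ are conjugate to the same $l$-adic realization. So $\xi$ is suitable for $y'$ too.

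The two resulting lifts define the same filtration on the isocrystal of $A$. Hence the quasi-isogeny between their special fibres lifts. It matches the $l$-adic components of the Hodge cycles, hence the cycles themselves. Thus $y$ and $y'$ have the same crystalline tensors. By 2.3 (e), they have lifts with the same image in $\mathcal M$. These lifts agree by 2.3 (a), so $y=y'$.

The finite unramified morphism $\mathcal N\to\mathcal M$ is therefore injective on $\mathbb F$-points, and it is an embedding in characteristic zero. So it is a closed embedding.

Two pairs in $\mathfrak X(b)\times G(\mathbb A_f^{(p)})$ give the same point of $\mathcal N$ exactly when a $G$-isogeny of $A$ relates them. This gives the formula for $o(y)$. Frobenius acts through $(b\sigma)^{[k(v):\mathbb F_p]}$ on $\mathfrak X(b)$, because it does so in $\mathcal M$. ∎

**6.5. Proof of Corollary A (c).**

**Step 1.** Choose a maximal torus $S_0$ of $G$ over $\mathbb Z_{(p)}$ that is elliptic over $\mathbb Q_p$ and over $\mathbb R$. To get one, lift an elliptic torus of $G_{\mathbb F_p}$ and apply weak approximation to regular elements of $\mathrm{Lie}(G)$. Some $h\in X$ factors through $S_{0,\mathbb R}$.

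By the reciprocity law, the special point $[h,1]$ is defined over $L$. Its abelian variety has good reduction, since the prime-to-$p$ torsion is rational. So the point extends to $\mathcal N(W)$. The Newton cocharacter of the reduction is a $\mathbb Q_p$-rational fractional cocharacter of $S_0$, hence central. Thus some basic point has an unramified CM lift. It remains to show that any two basic points $y,y'$ are $G$-isogenous.

**Step 2.** Take $S$ and $i$ for $y$ as in Proposition 6.2. For each root $\alpha$ of $(G,i(S))$, the number $\alpha(\pi)$ is a quotient of Weil $q$-numbers. It is a unit above $p$, because $\nu_A$ is central. By Kronecker's theorem it is a root of unity, and by the choice of $q$ it is $1$. So $\pi$ is central, and $I$ becomes all of $G$ in every realization.

The isomorphisms $I_{\overline{\mathbb Q}}\cong G_{\overline{\mathbb Q}}$ that extend a conjugate of $i$ form one Galois-stable inner class. This class contains all the realizations. So $I$ is an inner twist of $G$ that is trivial at $l\ne p$, given by $b$ at $p$, and compact modulo centre at infinity.

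The same holds for $I_{y'}$, and the two basic elements are $\sigma$-conjugate by 2.2 (c). The Hasse principle for adjoint groups ([PR, Thm. 6.22]) identifies $I$ and $I_{y'}$ as inner twists. We may therefore apply Proposition 6.2 to $y$ and $y'$ with the same $S$ and $\xi$. We obtain lifts $z,z'$ and geometrically conjugate embeddings $i,i':S\to G$. The Hodge structures are $h=i\circ h_S$ and $h'=i'\circ h_S$, where $h_S$ is determined by $\xi$.

**Step 3.** Let $\mathcal P=\{g\in G:gig^{-1}=i'\}$, an $S$-torsor. An $S$-linear map from $(V,i)$ to $(V,i')$ respects the Hodge structures. So $\mathcal P$ lies in the affine space
$$\mathrm{Hom}(A_z,A_{z'})_{\mathbb Q}\subset\mathrm{Hom}(A_y,A_{y'})_{\mathbb Q}.$$
Every rational point of the $I$-torsor $\mathcal P\cdot I$ is a $G$-isogeny.

The class of $\mathcal P$ is trivial in $H^1(\mathbb Q,G)$, hence in $H^1_{\rm ab}(\mathbb Q,G)=H^1_{\rm ab}(\mathbb Q,I)$. Also $\mathcal P(\mathbb R)\ne\emptyset$. Indeed, conjugating by $G(\mathbb R)$, we may assume $h=h'$. The centralizer of $h$ is compact modulo centre, so we may further assume that $i$ and $i'$ have the same image. They then differ by a Weyl element that fixes $h$, and such an element has a real representative in that centralizer.

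The map $H^1(\mathbb Q,I)\to H^1_{\rm ab}(\mathbb Q,I)\times H^1(\mathbb R,I)$ is injective ([Bo, Thm. 5.12]). So a $G$-isogeny exists. It identifies $M_{y'}$ with a lattice given by a point of $\mathfrak X(b)$, and (b) gives $y'\in o(y)$. ∎

**6.6. Proof of Corollary B.** A frame respects the polarization forms up to a unit, which can be removed by an element of $\mu(W^\times)$. This settles the last part of (b).

**Type $A_n$, $n\ge2$.** By [Va1, Prop. 3.2], there is an embedding satisfying (a) and (∗) in which $G$ is the centralizer in $\mathrm{GSp}(V,\psi)$ of a semisimple algebra. This algebra acts on each abelian variety of the generic fibre, so the Lefschetz group of that variety lies in $G$. Classes fixed by the Lefschetz group are polynomials in divisor classes ([Mi]). Lifting a point and specializing these cycles proves (d).

**The other types.** We treat $A_1$ as $C_1$ and follow the construction of [De, 2.3.10]. Write the simply connected cover of $G_0$ as $\widetilde G=\mathrm{Res}_{F/\mathbb Q}J$, with $F$ totally real. Let $V_0$ be a representation of $J$ over $F$ whose geometric constituents are the spin representation, the standard representation, or both half-spin representations, according to the type. Choose a CM quadratic extension $E/F$ in which all primes above $p$ are inert. Let $E^1$ be its norm one torus, viewed over $\mathbb Q$.

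Put $V=V_0\otimes_FE$. Give it the complex structure coming from $X_0$ at the real places where $J$ is non-compact, and from $E$ at the others. This Hodge structure factors through $G'=\mathbb G_m\cdot E^1\cdot\widetilde G$. It has a polarization $\psi$ with $G'\subset\mathrm{GSp}(V,\psi)$ ([De, Prop. 2.3.2]).

Let $\mathcal B=\mathrm{End}_{G'}(V)$. Its centre $Z$ is a product of CM fields unramified at $p$. Put
$$Z_1=\{z\in Z^\times:z\bar z\in\mathbb G_m\},\qquad G=Z_1\cdot\widetilde G .$$
Then (a) holds, $G$ is unramified at $p$, and $\mathrm{End}_G(V)=\mathcal B$.

Choose a reductive model of $G$ at $p$. By Zarhin's trick, after replacing $V_0$ by $V_0^8$, this model preserves a self-dual lattice. Its representation on the lattice is a closed embedding by [PY, Cor. 1.3]; the exception there, a normal subgroup $\mathrm{SO}_{2m+1}$ for $p=2$, is excluded by (a). This proves (b).

At a basic point, $\nu_A$ is central, and its image in $G/G^{\rm der}$ is the Galois average of $\mu$. That image factors through the image of $\mathbb G_m\cdot E^1$. As $E^1$ is anisotropic over $\mathbb Q_p$, the cocharacter $\nu_A$ is scalar. This proves (c).

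For (d), take a lift $z$ and $i:S\to G$ as in Proposition 6.2. Since $A$ is supersingular, $\mathcal E=\mathrm{End}(A)_{\mathbb Q}$ is a rational structure on the endomorphism algebra of each realization of $A$. Tensors over $\mathcal E$ are classes of algebraic cycles.

The algebra generated by $\mathcal B$ and $i(S)$ acts on $A_z$, and so it embeds in $\mathcal E$. Let $\mathcal Q$ be the $\mathbb Q$-scheme of isomorphisms $f:\mathrm{End}(V)\to\mathcal E$ of algebras with involution that extend this embedding and carry $G$ onto $I$. The comparison isomorphisms give $f_0\in\mathcal Q(\mathbb C)$, which carries each $G$-invariant tensor $s$ to its crystalline realization.

Any other complex point of $\mathcal Q$ is $f_0\circ\mathrm{Ad}(g)$, where $g\in\mathrm{GSp}(V_{\mathbb C})$ normalizes $G$ and centralizes $\mathcal B$ and $i(S)$. An automorphism of $G_{\mathbb C}$ that is trivial on a maximal torus is conjugation by an element of that torus. So, up to such an element, $g$ centralizes both $G$ and $\mathcal B$, and thus lies in $Z_1(\mathbb C)$. Hence $g\in G(\mathbb C)$.

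It follows that $f(s)$ is the same for all $f\in\mathcal Q(\mathbb C)$. This common value is fixed by $\mathrm{Aut}(\mathbb C)$, so it is a rational tensor over $\mathcal E$. This proves (d). ∎

## References

[Bo] M. Borovoi, *Abelian Galois cohomology of reductive groups*, Mem. Amer. Math. Soc. **132** (1998), no. 626.

[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. **140** (2000).

[CKV] M. Chen, M. Kisin, and E. Viehmann, *Connected components of affine Deligne–Lusztig varieties in mixed characteristic*, Compos. Math. **151** (2015).

[De] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. **33**, Part 2 (1979).

[Fa] G. Faltings, *Integral crystalline cohomology over very ramified valuation rings*, J. Amer. Math. Soc. **12** (1999).

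[GL] I. Gleason and J. Lourenço, *On the connectedness of $p$-adic period domains*, arXiv:2210.08625.

[GLX] I. Gleason, D. G. Lim, and Y. Xu, *The connected components of affine Deligne–Lusztig varieties*, arXiv:2208.07195.

[Ka] N. Katz, *Slope filtration of $F$-crystals*, Astérisque **63** (1979).

[Ki1] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. **23** (2010).

[Ki2] M. Kisin, *Mod $p$ points on Shimura varieties of abelian type*, J. Amer. Math. Soc. **30** (2017).

[KM] W. Kim and K. Madapusi Pera, *2-adic integral canonical models*, Forum Math. Sigma **4** (2016). Numbering as in arXiv:1512.02540.

[Ko] R. Kottwitz, *Isocrystals with additional structure*, Compos. Math. **56** (1985).

[La] E. Lau, *Smoothness of the truncated display functor*, J. Amer. Math. Soc. **26** (2013).

[Mi] J. S. Milne, *Lefschetz classes on abelian varieties*, Duke Math. J. **96** (1999).

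[MY] K. Madapusi and A. Youcis, *On canonicity for integral models of Shimura varieties with hyperspecial level*, arXiv:2604.06442.

[Op] OpenAI, *Milne's rationality conjecture for abelian varieties*, preprint, September 2026, github.com/openai/math.

[PR] V. Platonov and A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, 1994.

[PY] G. Prasad and J.-K. Yu, *On quasi-reductive group schemes*, J. Algebraic Geom. **15** (2006).

[RZ] M. Rapoport and T. Zink, *Period spaces for $p$-divisible groups*, Ann. of Math. Stud. **141**, 1996.

[Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. **33**, Part 1 (1979).

[Va1] A. Vasiu, *Integral canonical models of unitary Shimura varieties*, Asian J. Math. **12** (2008).

[Va2] A. Vasiu, *Good reductions of Shimura varieties of Hodge type in arbitrary unramified mixed characteristic. Part I*, Math. Nachr. **293** (2020); arXiv:0707.1668.

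[Va3] A. Vasiu, *On the Tate and Langlands–Rapoport conjectures for special fibres of integral canonical models of Shimura varieties of abelian type*, arXiv preprint, October 2012.

[Wi] J.-P. Wintenberger, *Propriétés du groupe tannakien des structures de Hodge $p$-adiques et torseur entre cohomologies cristalline et étale*, Ann. Inst. Fourier **47** (1997).

[Xu] Y. Xu, *Normalization in integral models of Shimura varieties of Hodge type*, arXiv:2007.01275.

[XZ] L. Xiao and X. Zhu, *Cycles on Shimura varieties via geometric Satake*, arXiv:1707.05700.
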